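\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\card}[1]{\operatorname{card}(#1)}

\begin{document}

\title[Weak diamond and the Dual Baer Criterion for large rings]{Weak diamond and the Dual Baer Criterion for large semiartinian regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a semiartinian von Neumann regular ring with primitive factors artinian. We prove that the Weak Diamond implies the Dual Baer Criterion for $R$, whatever its cardinality, if $R$ has countable Loewy length and only finitely many uncountably generated layers, or if $R$ is hereditary and its simple modules have cardinality at most $2^{\aleph_0}$. We also raise the bound on the size of $R$ in Trlifaj's theorem on weakly $R$-projective modules from $\aleph_1$ to $2^{\aleph_1}$, and show in ZFC that it cannot be raised to $2^{\aleph_2}$.
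\end{abstract}

\maketitle

A module $M$ over a ring $R$ is \emph{$R$-projective} if, for each right ideal $I$, all homomorphisms $M\to R/I$ lift to $R$. The \emph{Dual Baer Criterion} (DBC) holds for $R$ if all such modules are projective. Faith \cite[p.~175]{F} asked which rings have this property. It is consistent with ZFC + GCH that only the right perfect rings do \cite{AIPY}. Trlifaj \cite{T1,T2} found non-perfect rings for which DBC follows from Jensen's Diamond, and proposed in \cite{T2} to locate the boundary between the rings for which DBC is refutable and those for which it is undecidable.

His rings are semiartinian and von Neumann regular, with primitive factors artinian, and we assume this of $R$ for the rest of the introduction. The strongest earlier result known to us is \cite[Theorem 3.2]{T3}, with the improvement due to \v Saroch in \cite[Remark 3.3]{T3}. It concerns \emph{small} rings: those of cardinality at most $\aleph_1$ and countable Loewy length whose proper layers are countably generated. Over a small ring, the Weak Diamond $\Phi$ implies that even the \emph{weakly} $R$-projective modules are projective.

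\medskip
Here we go beyond small rings, and find that the two notions then behave quite differently. By Theorem \ref{dbc}, $\Phi$ implies DBC whenever $R$ has countable Loewy length and all but finitely many of its layers are countably generated. There is no bound on the cardinality of $R$, and $R$ need not be hereditary. In particular, the theorem covers \emph{every} $R$ of finite Loewy length. Neither of the two remaining hypotheses can be omitted (Example \ref{boolean}). The same theorem gives DBC for hereditary rings of arbitrary Loewy length and with arbitrarily large layers, as long as the simple modules have cardinality at most $2^{\aleph_0}$. We do not know whether this last bound is needed.

For weak $R$-projectivity, Theorem \ref{weak} replaces the bound $\aleph_1$ by $2^{\aleph_1}$, imposes it on the proper layers only, and removes it when the socle is countably generated. It cannot be removed in general: Example \ref{large} is a ZFC counterexample of cardinality $2^{\aleph_2}$. So under V = L the optimal bound is $\aleph_2$. Under V = L we also obtain a converse of Trlifaj's theorem: among the rings of cardinality at most $\aleph_1$, its conclusion characterizes the small ones (Corollary \ref{inL}).

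As in \cite{T3} and \cite{ST}, the induction on the number of generators follows Shelah's solution of the Whitehead problem, in the weak diamond form going back to \cite{DS}. That method needs test modules no larger than the module tested, and for the Whitehead problem large rings do behave differently \cite{ES}. Our main task is therefore to make the values of the lifts lie in a small set or, failing that, to predict only their kernels. A topological analogue of this step is Watson's character reduction for normal locally compact spaces \cite{W}.

\medskip
Modules are right modules unless stated otherwise. We use \cite{G} for von Neumann regular rings, and \cite{EM,GT} for set-theoretic methods.

\section{Tests for projectivity}\label{s1}

In this section, $R$ is any von Neumann regular ring and $Q$ is a ring containing $R$ as a subring. All left and right $R$-modules are flat. So for each ideal $I$, the functor $M\mapsto M/MI$ is exact. If $N\subseteq M$, then $N\cap MI=NI$, and we regard $N/NI$ as a submodule of $M/MI$. Projective modules are direct sums of cyclic modules \cite{K}, and their finitely generated submodules are direct summands \cite[1.11]{G}. Hence a countably generated module is projective if all its finitely generated submodules are.

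\begin{definition}\label{test}
A \emph{test} is a triple $t=(H,J,D)$, where $J\subseteq H$ are ideals of $R$ and $D$ is a submodule of $Q_R$ with $D\cap R=J$. A module $M$ \emph{passes} $t$ if each homomorphism $M\to H/J$ lifts through the projection
$$\pi_t:H+D\to (H+D)/D\cong H/J.$$
Let $\mu$ be an infinite cardinal. The test $t$ is \emph{$\mu$-tame} if for each subring $R_0$ of $R$, the right $R_0$-module $D$ has an endomorphism $p$ which fixes $R_0\cap J$ pointwise and satisfies $\card{p(D)}\le\card{R_0}^\mu$.
\end{definition}

Tameness will take the place of a bound on the size of the ring:

\begin{lemma}\label{smalllifts}
Let $M$ pass a $\mu$-tame test $t=(H,J,D)$, and let all finitely generated submodules of $M$ be projective. Let $A$ be a generating set of $M$ and $G$ a subset of $H/J$, both of cardinality at most $\kappa$, where $\kappa$ is infinite. Then there is a set $B\subseteq H+D$ of cardinality at most $\kappa^\mu$ such that each $f\in\Hom_R(M,H/J)$ with $f(A)\subseteq G$ has a lift $g$ through $\pi_t$ with $g(A)\subseteq B$.
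\end{lemma}

\begin{proof}
Each finite subset of $A$ generates a finitely presented module, so $M$ has a presentation on $A$ with at most $\kappa$ relations. Let $R_0$ be a subring of cardinality at most $\kappa$ containing their coefficients and a representative of each element of $G$. Take $p$ for $R_0$ as in Definition \ref{test}, and put $B=(R_0\cap H)+p(D)$.

Given $f$, choose any lift, and write its value at $a\in A$ as $r_a+d_a$ with $r_a\in R_0\cap H$ and $d_a\in D$. If $\sum as_a=0$ is one of the defining relations, then $\sum d_as_a=-\sum r_as_a$ lies in $R_0\cap D=R_0\cap J$. Applying $p$ gives $\sum p(d_a)s_a=-\sum r_as_a$. Thus $g(a)=r_a+p(d_a)$ defines the required lift.
\end{proof}

\begin{definition}
A \emph{test system} consists of a countable set $\mathcal I$ of ideals and a countable set $\mathcal T$ of tests, such that for each $(H,J,D)\in\mathcal T$, the module $H/J$ is annihilated by some $I\in\mathcal I$. We write $\mathcal K(\mathcal I,\mathcal T)$ for the class of all modules $M$ that pass all tests in $\mathcal T$ and for which $M/MI$ is a projective $R/I$-module for each $I\in\mathcal I$.
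\end{definition}

\begin{lemma}\label{sub}
Let $\mathcal K=\mathcal K(\mathcal I,\mathcal T)$ and $N\subseteq M\in\mathcal K$. If $N/NI$ is a direct summand of $M/MI$ for each $I\in\mathcal I$, then $N\in\mathcal K$. This applies to each finitely generated $N$. So if all finitely generated modules in $\mathcal K$ are projective, then so are all countably generated ones.
\end{lemma}

\begin{proof}
Each $N/NI$ is projective over $R/I$. If $I$ annihilates $H/J$, then each homomorphism $N\to H/J$ factors through $N/NI$, so it extends to $M$, and hence it lifts. The remaining claims follow from the facts recalled above.
\end{proof}

Suppose that $\mathcal I$ is countable and $M/MI$ is projective over $R/I$ for each $I\in\mathcal I$. Fix a decomposition of each $M/MI$ into a direct sum of cyclic modules. We call $N\subseteq M$ \emph{adapted} if, for each $I\in\mathcal I$, $N/NI$ is the sum of some of these cyclic summands. Unions of chains of adapted submodules are adapted. By closing off in $\omega$ steps, we see that each subset $X\subseteq M$ lies in an adapted submodule with at most $\card X+\aleph_0$ generators.

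Let $\kappa$ be a regular uncountable cardinal. By a \emph{$\kappa$-filtration} of a set we mean a continuous increasing chain of length $\kappa$ of subsets of cardinality $<\kappa$ that exhausts the set. For a module, we use $<\kappa$-generated submodules instead, starting from $0$.

\begin{lemma}\label{filt}
In this setting, suppose that $M$ is $\kappa$-generated and not projective, while its $<\kappa$-generated adapted submodules are projective. Then $M$ has a $\kappa$-filtration $(M_\gamma\mid\gamma<\kappa)$ by adapted submodules such that $M_{\gamma+1}/M_\gamma$ is non-projective for a stationary set of $\gamma$.
\end{lemma}

\begin{proof}
Take any $\kappa$-filtration by adapted submodules. Pass to a subfiltration in which $M_{\gamma+1}/M_\gamma$ is non-projective whenever some $M_\delta/M_\gamma$ with $\gamma<\delta<\kappa$ is. If a club avoided all such $\gamma$, its terms would form a continuous chain with union $M$, with projective first term and projective consecutive factors. Then $M$ would be projective.
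\end{proof}

\section{Tame tests over semiartinian rings}\label{s2}

From now on, except in Remark \ref{nopfa}, $R$ is a semiartinian von Neumann regular ring with primitive factors artinian. These properties pass to factor rings. Let $(S_\alpha\mid\alpha\le\sigma+1)$ be the socle sequence of $R$. The ordinal $\sigma+1$ is the \emph{Loewy length} of $R$, the modules $L_\alpha=S_{\alpha+1}/S_\alpha$ are its \emph{layers}, and those with $0<\alpha<\sigma$ are \emph{proper}.

By \cite{RTZ} (see \cite[Theorem 2.1]{T3}), there are ideals $H_{\alpha\beta}$ such that
$$L_\alpha=\bigoplus_{\beta<\lambda_\alpha}H_{\alpha\beta}/S_\alpha$$
is the decomposition into homogeneous components, and $H_{\alpha\beta}/S_\alpha$ is a full matrix ring over a skew-field $K_{\alpha\beta}$. The cardinal $\lambda_\sigma$ is finite. The module $H_{\alpha\beta}/S_\alpha$ is cyclic and injective (see \cite[\S2]{T3}). We denote its annihilator by $I_{\alpha\beta}$. The $I_{\alpha\beta}$ are the maximal ideals of $R$, their intersection is $0$, and each $R/I_{\alpha\beta}$ is simple artinian. Since $R/I_{\alpha\beta}$ has finite length, the exactness of $M\mapsto M/MI_{\alpha\beta}$ yields:
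\begin{equation}\label{finite}
\text{$I_{\alpha\beta}$ contains almost all members of any independent family of right ideals.}
\end{equation}
Here and below, ``almost all'' means ``all but finitely many''.

Let $e_\beta$ be the unit of $H_{0\beta}$. It is a central idempotent of $R$. We put $Q=\prod_{\beta<\lambda_0}Re_\beta$ and embed $R$ in $Q$ by $r\mapsto(re_\beta)_\beta$. Then $QS_1=S_1$, and $QJ\cap R=J$ for each ideal $J$.

Following \cite{T2}, a module $M$ is \emph{weakly $R$-projective} if, for $0<\alpha\le\sigma$, all homomorphisms $M\to L_\alpha$ with finitely generated image lift to $S_{\alpha+1}$. Equivalently, $M$ passes the tests $(H_{\alpha\beta},S_\alpha,S_\alpha)$ for all $\alpha>0$ and $\beta<\lambda_\alpha$. An $R$-projective module passes every test, so it is weakly $R$-projective. We will use the following known result.

\begin{lemma}[{\cite[Lemma 2.2]{T3}}]\label{known}
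Submodules of weakly $R$-projective modules are weakly $R$-projective, and countably generated weakly $R$-projective modules are projective.
\end{lemma}

To obtain tame tests, we will have to enlarge $D=S_\alpha$ to $QS_\alpha$. This makes the tests easier to pass, but they still suffice for finitely generated modules:

\begin{lemma}\label{fingen}
Let $0<\tau\le\sigma+1$. Let $F$ be a finitely generated module such that $F/FS_\tau$ is projective over $R/S_\tau$. If $F$ passes $(R,S_\tau,QS_\tau)$ and all the tests $(H_{\alpha\beta},S_\alpha,QS_\alpha)$ with $0<\alpha<\tau$, then $F$ is projective.
\end{lemma}

\begin{proof}
For $\alpha\le\tau$, consider the statement
\begin{itemize}
\item[$(*_\alpha)$] if $\rho:U\to V$ is an epimorphism and $U=US_\alpha$, then each homomorphism $\varphi:F\to V$ lifts through $\rho$.
\end{itemize}
Observe that if $(*_\alpha)$ holds and $F$ passes $(H,S_\alpha,QS_\alpha)$, then $F$ passes $(H,S_\alpha,S_\alpha)$. Indeed, let $g:F\to H+QS_\alpha$ be a lift of $f:F\to H/S_\alpha$. Applying $(*_\alpha)$ to the epimorphism $QS_\alpha\to(H+QS_\alpha)/H$, we get $g':F\to QS_\alpha$ such that $g-g'$ maps into $H$. This difference is again a lift of $f$.

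We prove $(*_\alpha)$ by induction. It is trivial for $\alpha=0$. If $\alpha$ is a limit ordinal, then $\varphi(F)\subseteq\rho(US_\delta)$ for some $\delta<\alpha$, and $(*_\delta)$ applies.

Assume $(*_\alpha)$, where $\alpha<\tau$, and let $U=US_{\alpha+1}$. By the observation (or trivially, if $\alpha=0$), each homomorphism from $F$ to a simple submodule of $L_\alpha$ lifts to $S_{\alpha+1}$. So it factors through a finitely generated right ideal, which is a projective module. The image of $F$ in $V/VS_\alpha$ is a finite direct sum of such simple modules. Hence the map $F\to V/VS_\alpha$ induced by $\varphi$ factors through a projective module, and it lifts to some $\psi:F\to U$. Now $\varphi-\rho\psi$ maps into $VS_\alpha=\rho(US_\alpha)$, so it lifts by $(*_\alpha)$. This proves $(*_{\alpha+1})$.

By $(*_\tau)$ and the observation, all homomorphisms $F\to R/S_\tau$ lift to $R$. Since $F/FS_\tau$ is a direct summand of some $(R/S_\tau)^k$, the projection $F\to F/FS_\tau$ factors through $R^k$. Given an epimorphism $\rho:R^m\to F$, we therefore have $\psi:F\to R^m$ such that $\mathrm{id}_F-\rho\psi$ maps into $FS_\tau=\rho(R^mS_\tau)$. By $(*_\tau)$, this difference lifts through $\rho$. So $\rho$ splits.
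\end{proof}

\begin{lemma}\label{tame}
Let $0<\alpha\le\sigma+1$, and let $H\supseteq S_\alpha$ be an ideal.
\begin{enumerate}
\item The test $(H,S_1,S_1)$ is $\aleph_0$-tame.
\item If $\alpha$ and all $\lambda_\delta$ with $\delta<\alpha$ are countable, then $(H,S_\alpha,QS_\alpha)$ is $\aleph_0$-tame.
\item If $\card{S_\alpha/S_1}\le2^{\aleph_1}$, then $(H,S_\alpha,S_\alpha)$ is $\aleph_1$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0$ be a subring and $\beta<\lambda_0$. The entries of the matrices $re_\beta$ with $r\in R_0$ generate a skew-field $K'\subseteq K_{0\beta}$. Applying a right $K'$-linear projection $K_{0\beta}\to K'$ to each entry gives a right $R_0$-linear map $p_\beta:Re_\beta\to Re_\beta$. It fixes $R_0e_\beta$ pointwise, and its image has cardinality at most $\card{R_0}+\aleph_0$.

(1) There are at most $\card{R_0}+\aleph_0$ indices $\beta$ with $(R_0\cap S_1)e_\beta\ne0$. Let $p$ be $p_\beta$ on these components of $S_1$, and zero on the others.

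(2) The left ideal $S_\alpha$ has a countable set of generators $u_k$, which we may assume to lie in $R_0$. Then $QS_\alpha=\sum_kQu_k$ is mapped into itself by the right $R_0$-linear map $p=\prod_\beta p_\beta$. This map fixes $R_0$ pointwise. As $\lambda_0$ is countable, its image has cardinality at most $\card{R_0}^{\aleph_0}$.

(3) Let $R_1$ be the subring generated by $R_0$ and a set of representatives of $S_\alpha/S_1$. Then $\card{R_1}\le\card{R_0}^{\aleph_1}$. Let $p':S_1\to S_1$ be the map given by (1) for $R_1$. Since $p'$ fixes $R_1\cap S_1$, the formula $p(r+s)=r+p'(s)$, for $r\in R_1\cap S_\alpha$ and $s\in S_1$, defines the required endomorphism of $S_\alpha$.
\end{proof}

For hereditary rings we replace the socle sequence, which may be very long, by a countable sequence of ideals.

\begin{lemma}\label{hered}
Let $R$ be right hereditary. Then there are ideals $J_n$ $(0<n<\omega)$ such that each $R/J_n$ has finite Loewy length and each maximal ideal contains some $J_n$. If all simple modules have cardinality at most $2^{\aleph_0}$, then the tests $(R,J_n,J_n)$ are $\aleph_0$-tame.
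\end{lemma}

\begin{proof}
For a principal right ideal $V\ne0$, let $\alpha(V)$ be the least $\alpha$ with $V\subseteq S_{\alpha+1}$, and put $V^-=V\cap S_{\alpha(V)}$. Then $V/V^-$ is semisimple of finite length. Being projective, $V^-$ is a direct sum of non-zero principal right ideals. Fix such a decomposition and call its summands the successors of $V$. Starting from the root $R$, we obtain a tree. It has no infinite branch, because $\alpha(V)$ decreases along branches.

The nodes of height $n$ are independent. Let $W_n$ be their sum, and put $J_n=RW_n$. Each $W_n/W_{n+1}$ is semisimple, so $R/J_n$ has Loewy length at most $n$. The nodes not contained in a given maximal ideal form a subtree, whose levels are finite by \eqref{finite}. By K\"onig's Lemma this subtree is finite, so the maximal ideal contains some $J_n$.

For the last claim, let $R_0$ be a subring and $\nu=\card{R_0}^{\aleph_0}$. For a large regular $\chi$, take an elementary submodel $\mathcal N$ of $(H(\chi),\in)$ of cardinality $\nu$ such that $R_0\cup\nu\subseteq\mathcal N$, and the ring $R$, the ideals $J_n$ and $\nu$ belong to $\mathcal N$. Each element of $\mathcal N$ of cardinality at most $\nu$ is then a subset of $\mathcal N$. Let $I$ be the intersection of the maximal ideals of $R$ that belong to $\mathcal N$. By elementarity, $I\cap\mathcal N=0$. We claim that
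\begin{equation}\label{split}
U\subseteq(U\cap\mathcal N)+I\quad\text{for each right ideal }U\in\mathcal N.
\end{equation}
We use induction on the least $\alpha$ with $U\subseteq S_\alpha$. Choose in $\mathcal N$ a decomposition of $U$ into non-zero principal right ideals $V$. For each maximal ideal in $\mathcal N$, the finitely many summands not contained in it belong to $\mathcal N$. So $V\subseteq I$ if $V\notin\mathcal N$. If $V\in\mathcal N$, then $V/V^-$ belongs to $\mathcal N$ and has cardinality at most $2^{\aleph_0}\le\nu$. Hence $V=(V\cap\mathcal N)+V^-$, and the inductive hypothesis applies to $V^-$. This proves \eqref{split}.

Taking $U=R$, we get $R=(R\cap\mathcal N)\oplus I$. The projection $p$ onto the subring $R\cap\mathcal N$ is $R_0$-linear and fixes $R_0$ pointwise. By \eqref{split}, $p(J_n)\subseteq J_n$.
\end{proof}

Even when no tame test is available, homomorphisms into $R$ may have few kernels, in the following sense.

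\begin{lemma}\label{kernels}
Assume that $\sigma$ is countable and the proper layers of $R$ are countably generated. Let $P$ be a finitely generated projective module, and let $Z\subseteq\bigcup_\beta Pe_\beta$ have cardinality at most $\aleph_1$. Then there are at most $2^{\aleph_0}$ sets of the form $Z\cap\Ker g$ with $g\in P^*=\Hom_R(P,R)$.
\end{lemma}

\begin{proof}
For $T\subseteq Z$, put
$$T^\circ=\{g\in P^*\mid g\text{ vanishes on }T\cap Pe_\beta\text{ for almost all }\beta\}.$$
This is a submodule of the left module $P^*$, and it contains $S_1P^*$. The finitely generated left $R/S_1$-module $P^*/S_1P^*$ has a continuous well-ordered series $(X_\xi)$ of countable length with simple factors. The map $U\mapsto\{\xi\mid U\cap X_{\xi+1}\not\subseteq X_\xi\}$ preserves strict inclusions of submodules. So $P^*/S_1P^*$ has no strictly decreasing chain of submodules of length $\omega_1$. If $g\notin T^\circ$, then this is witnessed by a countable subset of $T$. It follows that $T^\circ=T_0^\circ$ for some countable $T_0\subseteq T$. Thus there are at most $2^{\aleph_0}$ modules $T^\circ$.

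Let $T=Z\cap\Ker g$ and $T_1=Z\cap\Ker g_1$ satisfy $T^\circ=T_1^\circ$. Then $g\in T_1^\circ$ and $g_1\in T^\circ$, so $T\cap Pe_\beta=T_1\cap Pe_\beta$ for almost all $\beta$. Moreover, as $Pe_\beta$ has finite length, $T\cap Pe_\beta$ is the intersection of $Z$ with a submodule generated by a finite subset of $Z$. Hence at most $\aleph_1$ sets $T=Z\cap\Ker g$ share the same $T^\circ$.
\end{proof}

\section{Limits of testing}\label{s3}

The constructions in this section show how far the theorems of Section \ref{s4} can go. The first ring meets all the requirements of smallness except the one on cardinality. In particular, it is hereditary by \cite[Lemma 2.3]{T3}.

\begin{example}\label{large}
\emph{In ZFC, there is a commutative $R$ of cardinality $2^{\aleph_2}$ with $\sigma=2$ and $\lambda_1=\aleph_0$, and a weakly $R$-projective module which is not $R$-projective.}

Let $Y=\omega_2\times\omega_1$. Let $\Lambda$ be the polynomial ring over $\mathbb F_2$ in the variables $u_{f\gamma}$ and $v_{f\delta}$, where $f:Y\to\mathbb F_2$, $\gamma<\omega_2$ and $\delta<\omega_1$. For $y=(\gamma,\delta)$, let $\mathfrak p_y$ be the prime ideal generated by the elements $u_{f\gamma}+v_{f\delta}-f(y)$ for all $f$. Let $K_y$ be the quotient field of $\Lambda/\mathfrak p_y$.

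Modulo $\mathfrak p_y$ we can eliminate either all the $u_{f\gamma}$ or all the $v_{f\delta}$. So a non-zero element of $\mathfrak p_y$ involves a variable of each of these two kinds. Hence a non-zero polynomial lies in only finitely many $\mathfrak p_y$, and the quotient field $L$ of $\Lambda$ embeds canonically in $\prod_yK_y/\bigoplus_yK_y$. Let $T\subseteq\prod_yK_y$ be the preimage of $L$, and put
$$R=\mathbb F_2\cdot1+T^{(\omega)}\subseteq T^\omega.$$
This ring is von Neumann regular, as it is closed under inverting all non-zero coordinates. Its layers are $(\bigoplus_yK_y)^{(\omega)}$, $L^{(\omega)}$ and $\mathbb F_2$, and its cardinality is $2^{\aleph_2}$. Let $\varepsilon_n$ be the unit of the $n$th copy of $T$, and $\varepsilon_{ny}$ the unit of $K_y$ in that copy.

Let $M$ have generators $m_y$, $a_{n\gamma}$, $b_{n\delta}$ and relations
$$a_{n\gamma}\varepsilon_n=a_{n\gamma},\qquad b_{n\delta}\varepsilon_n=b_{n\delta},\qquad(m_y-a_{n\gamma}-b_{n\delta})\varepsilon_{ny}=0,$$
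for $n<\omega$ and $y=(\gamma,\delta)\in Y$. Replacing the generator $m_y\varepsilon_n$ by $m_y\varepsilon_n-a_{n\gamma}-b_{n\delta}$ shows that $M\varepsilon_n$ is a direct sum of copies of $\varepsilon_nR$ and of the modules $(\varepsilon_n-\varepsilon_{ny})R$. A homomorphism from $M$ to the $n$th component of $L_1$ factors through this projective module, so it lifts.

A homomorphism $M\to L_2=\mathbb F_2$ kills all $a_{n\gamma}$ and $b_{n\delta}$, and sends $m_y$ to $f(y)$ for some $f:Y\to\mathbb F_2$. We lift it by sending $m_y$ to $f(y)\cdot1$, and $a_{n\gamma}$, $b_{n\delta}$ to the images of $u_{f\gamma}$, $v_{f\delta}$ in the $n$th copy of $T$. Thus $M$ is weakly $R$-projective.

Now consider the homomorphism $M\to R/S_1$ sending each $m_y$ to $1$ and the other generators to $0$. Suppose it has a lift $g:M\to R$. The elements $g(a_{n\gamma})$ and $g(b_{n\delta})$ lie in $S_1$, so they have finite supports. There are only $\aleph_1$ elements $b_{n\delta}$, so we can fix $\gamma<\omega_2$ with $g(b_{n\delta})\varepsilon_{n(\gamma,\delta)}=0$ for all $n$ and $\delta$. Next we can fix $\delta<\omega_1$ with $g(a_{n\gamma})\varepsilon_{n(\gamma,\delta)}=0$ for all $n$. For $y=(\gamma,\delta)$, the relations give $g(m_y)\varepsilon_{ny}=0$ for all $n$. This contradicts $g(m_y)\in1+S_1$.
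\end{example}

Counterexamples to DBC come from classical spaces of set-theoretic topology.

\begin{example}\label{boolean}
Let $W$ be a locally compact scattered Hausdorff space such that
\begin{itemize}
\item[(a)] any two disjoint closed subsets of $W$ are separated by a clopen set, and
\item[(b)] $W$ is not a disjoint union of compact open sets.
\end{itemize}
Let $R$ be the ring of continuous $\mathbb F_2$-valued functions on the one-point compactification $X=W\cup\{\infty\}$. It is Boolean and semiartinian, and $\lambda_\alpha$ is the number of points of $X$ of Cantor--Bendixson rank $\alpha$. Let $M$ be the ideal of functions vanishing at $\infty$. By (b), $M$ is not a direct sum of principal ideals, so it is not projective.

However, $M$ is $R$-projective. Each factor $R/J$ is the ring of continuous functions on a closed set $F\subseteq X$. Given $f:M\to R/J$, its values at the characteristic functions of the compact open subsets of $W$ glue to a continuous function $u:F\cap W\to\mathbb F_2$, and $f$ is restriction followed by multiplication by $u$. By (a), $u$ extends continuously to $W$. Multiplication by the extension lifts $f$. So DBC fails for $R$. We give three instances.

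\smallskip
(1) \emph{A ZFC example.} Take $W=\omega_1$. Of any two disjoint closed sets one is compact, which gives (a). Condition (b) holds because $W$ is countably compact and not compact.

\smallskip
(2) \emph{An example with all layers countably generated.} Assume $\diamondsuit_{\omega_1}$. Ostaszewski \cite{O} constructed a locally compact, locally countable, hereditarily separable, countably compact, non-compact Hausdorff space whose closed sets are countable or co-countable. It is scattered, and it satisfies (a) and (b) for the same reasons as in (1). Its discrete subspaces are countable, so all $\lambda_\alpha$ are countable.

\smallskip
(3) \emph{An example with $\sigma\le\omega$.} Assume $\diamondsuit_{\omega_1}$. We use a locally compact version of de Caux's space \cite{dC} (cf.\ \cite{Go}) on $W=\omega_1\times\omega$. By $\diamondsuit_{\omega_1}$, we can assign to each limit ordinal $\gamma<\omega_1$ a number $k<\omega$ and points $y_i=(\xi_i,l_i)$ $(i<\omega)$, with $l_i<k$ and the $\xi_i$ strictly increasing to $\gamma$, in such a way that the following holds. For any uncountable $F_0,F_1\subseteq W$, there is a $\gamma$ for which all $y_{2i}$ lie in $F_0$ and all $y_{2i+1}$ lie in $F_1$.

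We define locally compact Hausdorff topologies on $\gamma\times\omega$ by recursion on $\gamma$. The earlier spaces remain open subspaces, the first projection is continuous, and each point $(\xi,l)$ has a neighbourhood whose other points have second coordinate less than $l$. For non-limit $\gamma$, the points $(\gamma,n)$ are isolated. For limit $\gamma$, choose compact open neighbourhoods $U_i\subseteq(\xi_{i-1},\xi_i]\times k$ of $y_i$ for $i>0$. Choose disjoint sets $N_n$ $(n\ge k)$ of positive integers, each with infinitely many even and infinitely many odd elements. The point $(\gamma,n)$ is isolated for $n<k$. For $n\ge k$, its basic neighbourhoods are $\{(\gamma,n)\}\cup\bigcup\{U_i\mid j\le i\in N_n\}$, where $j<\omega$.

All points of $W$ have finite rank, and any two uncountable closed sets meet. So of two disjoint closed sets, one lies in a clopen subspace $(\gamma+1)\times\omega$. This subspace is countable and zero-dimensional, and (a) follows. Compact sets are countable, so a failure of (b) would give two disjoint uncountable closed sets.
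\end{example}

For weak $R$-projectivity, even one uncountably generated proper layer can be an obstacle. We use Jensen's principle $\diamondsuit^*$, a consequence of V = L, in this form: for each set $B$ of cardinality at most $\aleph_1$, there are countable sets $\mathcal A_\gamma$ of maps $\gamma\to B$ $(\gamma<\omega_1)$ such that each $g:\omega_1\to B$ satisfies $g\restriction\gamma\in\mathcal A_\gamma$ for all $\gamma$ in some club.

\begin{lemma}\label{converse}
Assume $\diamondsuit^*$. If $\card R\le\aleph_1$ and $R$ is not small, then some weakly $R$-projective module is not projective.
\end{lemma}

\begin{proof}
All right ideals are weakly $R$-projective, so we may assume that $R$ is right hereditary. As $R$ is not small, some $S_\alpha/S_1$ is not countably generated. Decomposing $S_\alpha$, we get an uncountable independent family of principal right ideals $V\not\subseteq S_1$. For each of them, $Ve_\beta\ne0$ for infinitely many $\beta$, since otherwise the socle of $V$ would be a direct summand. For each $\beta$, $Ve_\beta\ne0$ for only finitely many $V$.

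Let $\gamma$ range over the countable limit ordinals. By recursion, we can choose distinct members $V_\gamma$ of our family, and idempotents $\varepsilon_{\gamma n}\in\{e_\beta\mid\beta<\lambda_0\}$ $(n<\omega)$, distinct for distinct pairs $(\gamma,n)$, with $V_\gamma\varepsilon_{\gamma n}\ne0$.

Let $F=R^{(\omega_1)}$. By $\diamondsuit^*$, there are homomorphisms $g_{\gamma k}:R^{(\gamma)}\to R$ $(k<\omega)$ such that each $g:F\to R$ restricts to one of them for all $\gamma$ in some club. Cut an increasing $\omega$-sequence with limit $\gamma$ into consecutive blocks $s_{\gamma n}$ of size $n+1$. The common kernel of the maps $g_{\gamma k}$ $(k<n)$ in $(R\varepsilon_{\gamma n})^{(s_{\gamma n})}$ has length at least that of $R\varepsilon_{\gamma n}$. So there is an embedding $\theta_{\gamma n}$ of $V_\gamma\varepsilon_{\gamma n}$ into this kernel. Let $M$ be the factor of $P=F\oplus\bigoplus_\gamma V_\gamma$ by the relations $z=\theta_{\gamma n}(z)$, where $z\in V_\gamma\varepsilon_{\gamma n}$.

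Let $M_\gamma$ be the image of $R^{(\gamma)}\oplus\bigoplus_{\delta<\gamma}V_\delta$. The module $M/M_\gamma$ contains the cyclic non-projective module $V_\gamma/\bigoplus_nV_\gamma\varepsilon_{\gamma n}$, so it is not projective. If $M$ were projective, and hence a direct sum of cyclic modules, then some $M_\gamma$ would be a direct summand. So $M$ is not projective.

Let $f:M\to H_{\alpha\beta}/S_\alpha$, where $\alpha>0$. Lift the induced map on $P$ to $g:P\to H_{\alpha\beta}$. By \eqref{finite}, we may take $g$ to be zero on almost all $V_\gamma$. To lift $f$, it suffices to change $g$ by a homomorphism $P\to S_1$ so that
\begin{equation}\label{rel}
g\theta_{\gamma n}=g\restriction V_\gamma\varepsilon_{\gamma n}
\end{equation}
for all $\gamma$ and $n$. For each $\gamma$ in some club $C$, both sides of \eqref{rel} are zero for almost all $n$.

For $\gamma\notin C$, we can choose $n_\gamma$ so that the blocks $s_{\gamma n}$ with $\gamma\notin C$ and $n\ge n_\gamma$ are pairwise disjoint. Indeed, almost all blocks of $\gamma$ lie in the same gap of $C$ as $\gamma$ does, each gap is countable, and sequences with different limits have finite intersection. For each of these blocks, the image of $\theta_{\gamma n}$ is a direct summand of $R^{(s_{\gamma n})}$. So we can achieve \eqref{rel} by adding to $g$ a homomorphism $R^{(s_{\gamma n})}\to R\varepsilon_{\gamma n}$. This does not affect \eqref{rel} for any other pair, because the $\varepsilon_{\gamma n}$ are orthogonal. Now for each $\gamma$, \eqref{rel} fails for only finitely many $n$. We correct these by changing $g$ on the summands $V_\gamma\varepsilon_{\gamma n}$ of $V_\gamma$.
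\end{proof}

\section{Weak diamond and the Dual Baer Criterion}\label{s4}

We use the same Weak Diamond Principle as \cite{T3}. It follows from V = L (see \cite[\S VI.1]{EM}).

\medskip
($\Phi$) Suppose that $E$ is stationary in a regular uncountable cardinal $\kappa$, and that $(A_\gamma)$ and $(B_\gamma)$ are $\kappa$-filtrations of sets $A$ and $B$. For each $\gamma\in E$, let $X_\gamma$ be a set of maps $A_\gamma\to B_\gamma$. Then there is $c\subseteq E$ such that for each $x:A\to B$, stationarily many $\gamma\in E$ satisfy both $x(A_\gamma)\subseteq B_\gamma$ and $(\gamma\in c\Leftrightarrow x\restriction A_\gamma\in X_\gamma)$.

\medskip
We only need the following consequence, a variant of the principle $\Theta$ of \cite{DS}.

\begin{lemma}\label{theta}
Assume $\Phi$. Let $\kappa$, $E$ and $(A_\gamma)$ be as above, and let $\card B\le\kappa^\mu$ for an infinite cardinal $\mu<\kappa$. Suppose a map $x_c:A\to B$ is given for each $c\subseteq E$. Then there are $c,d\subseteq E$ and $\gamma\in c\setminus d$ such that $c\cap\gamma=d\cap\gamma$ and $x_c\restriction A_\gamma=x_d\restriction A_\gamma$.
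\end{lemma}

\begin{proof}
Replacing $A$ and $A_\gamma$ by $A\times\mu$ and $A_\gamma\times\mu$, we may assume that $B=\kappa$, filtered by $B_\gamma=\gamma$. Add to $A$ a disjoint copy of $\kappa$, with the same filtration, and extend $x_c$ by the characteristic function of $c$. Then $x_c\restriction A_\gamma$ determines $c\cap\gamma$.

Let $X_\gamma$ consist of the maps $A_\gamma\to\gamma$ of the form $x_d\restriction A_\gamma$ with $\gamma\notin d$. Take $c$ from $\Phi$, and then $\gamma\in E$ for the map $x_c$. If $\gamma\notin c$, then $x_c\restriction A_\gamma\in X_\gamma$, which is a contradiction. So $\gamma\in c$ and $x_c\restriction A_\gamma\in X_\gamma$, and this provides $d$.
\end{proof}

\begin{lemma}\label{induction}
Assume $\Phi$. Let $\mathcal K=\mathcal K(\mathcal I,\mathcal T)$ for a test system whose tests are all $\mu$-tame. If all $\le\mu$-generated modules in $\mathcal K$ are projective, then all modules in $\mathcal K$ are projective.
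\end{lemma}

\begin{proof}
Suppose not, and take a non-projective $M\in\mathcal K$ with the least possible number $\kappa>\mu$ of generators. By Lemma \ref{sub}, the finitely generated submodules and the $<\kappa$-generated adapted submodules of $M$ are projective.

Thus for each regular uncountable $\nu<\kappa$, there is a family of $<\nu$-generated projective submodules of $M$ which contains $0$, is closed under unions of chains of length $<\nu$, and has a member containing any given subset of cardinality $<\nu$. For singular $\kappa$, Shelah's Singular Compactness Theorem \cite[7.29]{GT} says that a $\kappa$-generated module with this property is projective. So $\kappa$ is regular.

Take $(M_\gamma)$ from Lemma \ref{filt}. For each $I\in\mathcal I$, the reduction of $M_{\gamma+1}/M_\gamma$ modulo $I$ is projective over $R/I$, since the filtration is adapted. By the minimality of $\kappa$, each non-projective $M_{\gamma+1}/M_\gamma$ therefore fails some test in $\mathcal T$. As $\mathcal T$ is countable, there are a single test $t=(H,J,D)$, a stationary set $E$, and homomorphisms $h_\gamma:M_{\gamma+1}/M_\gamma\to H/J$ $(\gamma\in E)$ that do not lift through $\pi_t$.

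Let $I\in\mathcal I$ annihilate $H/J$. Write $M/MI=\bigoplus_{\gamma<\kappa}C_\gamma$ so that $M_\gamma/M_\gamma I=\bigoplus_{\delta<\gamma}C_\delta$ for all $\gamma$. We can regard $h_\gamma$ as a map on $C_\gamma$. For $c\subseteq E$, let $f_c:M\to H/J$ be given by $h_\gamma$ on $C_\gamma$ for $\gamma\in c$, and by zero on the other summands.

Choose a generating set $A$ of $M$ with a $\kappa$-filtration $(A_\gamma)$ such that $A_\gamma$ generates $M_\gamma$. For each $a\in A$, there are only finitely many values $f_c(a)$ as $c$ varies. By Lemma \ref{smalllifts}, the maps $f_c$ have lifts $g_c$ that send $A$ into one set of cardinality at most $\kappa^\mu$. Lemma \ref{theta} gives $c$, $d$ and $\gamma\in c\setminus d$ such that $c\cap\gamma=d\cap\gamma$ and $g_c-g_d$ vanishes on $M_\gamma$. Now $f_c-f_d$ induces $h_\gamma$ on $M_{\gamma+1}/M_\gamma$. So $g_c-g_d$ induces a lift of $h_\gamma$, a contradiction.
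\end{proof}

\begin{lemma}\label{extension}
Assume $\Phi$. Let $0<\tau\le\sigma+1$, where either $\tau=1$, or $\tau$ and all $\lambda_\alpha$ with $\alpha<\tau$ are countable. Let $M$ be a weakly $R$-projective module such that $M/MS_\tau$ is projective over $R/S_\tau$ and all homomorphisms $M\to R/S_\tau$ lift to $R$. Then $M$ is projective.

In particular, if DBC holds for $R/S_\tau$, then it holds for $R$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of tests listed in Lemma \ref{fingen}. Let $\mathcal I$ consist of $S_\tau$ and the ideals $I_{\alpha\beta}$ with $0<\alpha<\tau$. This is a test system, and $M\in\mathcal K(\mathcal I,\mathcal T)$, because all $R/I_{\alpha\beta}$-modules are projective. The tests are $\aleph_0$-tame by Lemma \ref{tame}(1) and (2). By Lemmas \ref{fingen} and \ref{sub}, the countably generated modules in $\mathcal K(\mathcal I,\mathcal T)$ are projective. So Lemma \ref{induction} applies.

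For the last claim, note that if $M$ is $R$-projective and $I$ is an ideal, then $M/MI$ is $R/I$-projective.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{dbc}
Assume $\Phi$. Let $R$ be a semiartinian von Neumann regular ring with primitive factors artinian. Suppose that one of the following holds:
\begin{enumerate}
\item $R$ has countable Loewy length, and all but finitely many of its layers are countably generated;
\item $R$ is right hereditary, and all simple modules have cardinality at most $2^{\aleph_0}$.
\end{enumerate}
Then every $R$-projective module is projective.
\end{theorem}

\begin{proof}
(1) We use induction on the number of uncountable $\lambda_\alpha$. If there are none, we apply Lemma \ref{extension} with $\tau=\sigma+1$, where the conditions involving $R/S_\tau$ are void. Otherwise, let $\alpha$ be least with $\lambda_\alpha$ uncountable. DBC holds for $R/S_{\alpha+1}$ by induction. Lemma \ref{extension} with $\tau=1$ gives DBC for $R/S_\alpha$. If $\alpha>0$, a second application, with $\tau=\alpha$, gives DBC for $R$.

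(2) Let $\mathcal I$ consist of the ideals $J_n$ from Lemma \ref{hered}, and $\mathcal T$ of the $\aleph_0$-tame tests $(R,J_n,J_n)$. By (1), DBC holds for each $R/J_n$. So $\mathcal K=\mathcal K(\mathcal I,\mathcal T)$ contains all $R$-projective modules. By Lemmas \ref{sub} and \ref{induction}, it remains to show that each finitely generated $F\in\mathcal K$ is projective.

Each $H_{\alpha\beta}/S_\alpha$ is a cyclic $R/J_n$-module for some $n$. Since $F/FJ_n$ is projective over $R/J_n$, any homomorphism $F\to H_{\alpha\beta}/S_\alpha$ factors through $R/J_n$. As $F$ passes $(R,J_n,J_n)$, it factors through $R$, and so it lifts to $H_{\alpha\beta}$. Thus $F$ is weakly $R$-projective, and Lemma \ref{known} applies.
\end{proof}

For example, part (1) applies to the non-hereditary rings of Loewy length $3$ built from almost disjoint families in \cite[\S3]{T2} and \cite[\S2]{T3}, although these rings have non-projective weakly $R$-projective ideals.

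\begin{remark}\label{nopfa}
Lemma \ref{induction} uses only the results of Section \ref{s1} and Lemma \ref{theta}, so it holds over any von Neumann regular ring. Consequently, $\Phi$ implies DBC for each semiartinian von Neumann regular ring of finite Loewy length and cardinality at most $2^{\aleph_0}$, with no assumption on primitive factors. Indeed, we can argue by induction on the Loewy length, with $\mathcal I=\{S_1\}$ and the single test $(R,S_1,S_1)$. The identity map shows that this test is $\aleph_0$-tame. The last paragraph of the proof of Lemma \ref{fingen} handles finitely generated modules, because $(*_1)$ holds by semisimplicity.
\end{remark}

We turn to weak $R$-projectivity. For $\aleph_1$-generated modules, we can avoid all cardinality assumptions by predicting the kernels of the lifts.

\begin{lemma}\label{alephone}
Assume $\Phi$. If $\sigma$ is countable and the proper layers of $R$ are countably generated, then each $\le\aleph_1$-generated weakly $R$-projective module $M$ is projective.
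\end{lemma}

\begin{proof}
Write $\bar N=N/NS_1$ for any module $N$. The module $\bar M$ is weakly $R/S_1$-projective, and all layers of $R/S_1$ are countably generated. So $\bar M$ is projective over $R/S_1$, by Lemma \ref{extension} applied to this ring with $\tau$ equal to its Loewy length. Suppose that $M$ is not projective. By Lemma \ref{known}, we can apply Lemma \ref{filt} with $\mathcal I=\{S_1\}$. This gives an adapted $\aleph_1$-filtration $(M_\gamma)$ and a stationary set $E$ such that $M_{\gamma+1}/M_\gamma$ is not projective for $\gamma\in E$.

Fix $\gamma\in E$. There is a finitely generated, hence projective, submodule $P_\gamma\subseteq M_{\gamma+1}$ whose image $F$ in $M_{\gamma+1}/M_\gamma$ is not projective. So $Z_\gamma=P_\gamma\cap M_\gamma$ is not finitely generated. As the filtration is adapted, $\bar F$ is projective over $R/S_1$. Hence $\bar Z_\gamma$ is finitely generated. After splitting off from $P_\gamma$ a finitely generated submodule of $Z_\gamma$ that maps onto $\bar Z_\gamma$, we may assume that $Z_\gamma=Z_\gamma S_1$. Each $P_\gamma e_\beta$ has finite length. So we can choose non-zero elements $z_{\gamma n}\in Z_\gamma e_{\beta_n}$ $(n<\omega)$ with the $\beta_n$ pairwise distinct.

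Call a homomorphism $P_\gamma\to R$ \emph{negligible} if it kills almost all $z_{\gamma n}$. The negligible homomorphisms form a group. It contains $\Hom_R(P_\gamma,S_1)$, since $P_\gamma$ is finitely generated. It is not all of $\Hom_R(P_\gamma,R)$, since $P_\gamma$ embeds in some $R^k$. The least $\alpha'$ for which there is a non-negligible map $P_\gamma\to S_{\alpha'}$ is thus of the form $\alpha+1$ with $\alpha>0$. Each map $P_\gamma\to S_{\alpha+1}$ is a finite sum of maps into the ideals $H_{\alpha\beta}$. Hence there is a non-negligible $\varphi_\gamma:P_\gamma\to H_{\alpha\beta}$ for some $\beta$, while all maps $P_\gamma\to S_\alpha$ are negligible. There are only countably many pairs $(\alpha,\beta)$ with $\alpha>0$. Shrinking $E$, we may assume that the pair does not depend on $\gamma$.

Let $\pi:H_{\alpha\beta}\to H_{\alpha\beta}/S_\alpha$ be the projection. The submodules $\bar P_\gamma$ $(\gamma\in E)$ of $\bar M$ are independent, because $\bar P_\gamma\cap\bar M_\gamma=\bar Z_\gamma=0$. The module $H_{\alpha\beta}/S_\alpha$ is injective and annihilated by $S_1$. So for each $c\subseteq E$, there is $f_c:M\to H_{\alpha\beta}/S_\alpha$ whose restriction to $P_\gamma$ is $\pi\varphi_\gamma$ for $\gamma\in c$, and zero for $\gamma\in E\setminus c$. Let $g_c:M\to H_{\alpha\beta}$ be a lift of $f_c$. Then $g_c\restriction P_\gamma$ differs from $\varphi_\gamma$ or from $0$, respectively, by a negligible map. Thus for $\gamma\in E$,
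\begin{equation}\label{decode}
\gamma\notin c\iff g_c(z_{\gamma n})=0\text{ for almost all }n.
\end{equation}

Let $Z=\{z_{\gamma n}\mid\gamma\in E,\ n<\omega\}$. Choose a continuous chain of countable generating sets of the modules $M_\gamma$. Let $A_\gamma$ be the set of finite subsets of the $\gamma$th generating set, and let $A=\bigcup_\gamma A_\gamma$. For $s\in A$, put
$$x_c(s)=Z\cap\Big(\sum_{a\in s}aR\Big)\cap\Ker g_c.$$
By Lemma \ref{kernels}, all the maps $x_c$ take values in one set of cardinality at most $2^{\aleph_0}$. Lemma \ref{theta} gives $c$, $d$ and $\gamma\in c\setminus d$ such that $g_c$ and $g_d$ kill the same elements of $Z\cap M_\gamma$. Since all $z_{\gamma n}$ lie in $M_\gamma$, this contradicts \eqref{decode}.
\end{proof}

Our second main result contains \cite[Theorem 3.2 and Remark 3.3]{T3} as the special case $\card R\le\aleph_1$.

\begin{theorem}\label{weak}
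Assume $\Phi$. Let $R$ be a semiartinian von Neumann regular ring with primitive factors artinian, of countable Loewy length and with countably generated proper layers. Suppose that the socle of $R$ is countably generated, or that each proper layer has cardinality at most $2^{\aleph_1}$. Then every weakly $R$-projective module is projective.
\end{theorem}

\begin{proof}
The first case is Lemma \ref{extension} with $\tau=\sigma+1$. In the second case, consider the test system formed by the ideals $I_{\alpha\beta}$ and the tests $(H_{\alpha\beta},S_\alpha,S_\alpha)$, where $0<\alpha\le\sigma$ and $\beta<\lambda_\alpha$. Its class $\mathcal K$ consists exactly of the weakly $R$-projective modules. Since $\card{S_\sigma/S_1}\le2^{\aleph_1}$, the tests are $\aleph_1$-tame by Lemma \ref{tame}(3). By Lemma \ref{alephone}, we can apply Lemma \ref{induction} with $\mu=\aleph_1$.
\end{proof}

As V = L implies GCH, $\Phi$ and $\diamondsuit^*$, Theorem \ref{weak}, Example \ref{large} and Lemma \ref{converse} give two exact statements.

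\begin{corollary}\label{inL}
Assume V = L.
\begin{enumerate}
\item Let $R$ have countable Loewy length and countably generated proper layers. If $\card R\le\aleph_2$, then all weakly $R$-projective modules are projective. This fails for some such ring of cardinality $\aleph_3$.
\item Let $\card R\le\aleph_1$. Then all weakly $R$-projective modules are projective if and only if $R$ is small.
\end{enumerate}
\end{corollary}

Finally, $R$ is not right perfect when $\sigma>0$. Shelah's Uniformization Principle, which is consistent with ZFC + GCH, refutes DBC for all rings that are not right perfect (\cite{AIPY}; see \cite[Lemma 1.7]{T3}). Together with Theorem \ref{dbc}, this yields

\begin{corollary}
Consider the rings satisfying (1) or (2) of Theorem \ref{dbc} that are not semisimple. It is consistent with ZFC + GCH that DBC holds for all of them, and also that it holds for none of them.
\end{corollary}

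\end{document}
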